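\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Lgen}{\Lambda_{\mathrm{gen}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
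\newtheorem{ex}[lem]{Example}

\begin{document}

\title[Automorphisms in hyper-K\"ahler families]{A short proof of the density of infinite birational automorphism groups in hyper-K\"ahler families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, valid for every deformation type, of the theorems of Denisi, Onorati, Rizzo and Viktorova on birational automorphism groups in families of projective hyper-K\"ahler manifolds. When $b_2\ge5$, the same argument shows that the fibers with infinitely many biregular automorphisms are dense.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The groups $\Bir(X)$ and $\Aut(X)$ of a projective hyper-K\"ahler manifold $X$ are closely tied to its cones of divisors. For instance, Markman's work on the Kawamata--Morrison conjecture shows that if $\Bir(X)$ is finite, then the closed movable cone is rational polyhedral, as it is for a Mori dream space. This finiteness does not persist under deformation. Oguiso \cite{Ogu03} found that every nontrivial family of projective K3 surfaces has a dense set of fibers with infinite automorphism group. Denisi, Onorati, Rizzo and Viktorova \cite{DORV26} proved the corresponding statement for $\Bir$ in the known deformation types of hyper-K\"ahler manifolds, together with a semicontinuity theorem. In this note we simplify the proofs of both results.

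Let $\varphi\colon\cX\to\Delta$ be a smooth proper family of projective hyper-K\"ahler manifolds over a disk. Write $\cG\subseteq\Delta$ for the set where the Picard rank is minimal, and $\cS$ for its countable complement. We identify the lattices $H^2(\cX_t,\Z)$ with each other by parallel transport, and denote by $\Mon^2_{\Bir}(\cX_t)$ the group of isometries induced by $\Bir(\cX_t)$. The first result concerns very general fibers.

\begin{thm}\label{thm:main1}
Suppose that $\varphi$ is polarized. There are a group $G^0$ and a set $\cF\subseteq\cS$, with only finitely many points in each compact subset of $\Delta$, such that
\[
G^0\subseteq\Mon^2_{\Bir}(\cX_t)\quad\text{for all } t\in\Delta\smallsetminus\cF,
\]
and, with $N=3^{b_2^2}$,
\[
[\Mon^2_{\Bir}(\cX_t):G^0]\le N\quad\text{for all } t\in\cG .
\]
In particular, on $\Delta\smallsetminus\cF$ the index of $G^0$ can be infinite only at points of $\cS$.
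\end{thm}

Over a small disk, meaning one that is relatively compact in the base, $\cF$ is finite and we obtain \cite[Theorem 1.1]{DORV26}. The main result concerns special fibers. It contains \cite[Theorem 1.2 and Corollary 1.3]{DORV26}, and requires neither a polarization nor a condition on the deformation type.

\begin{thm}\label{thm:main2}
If $\varphi$ is nontrivial, then the points $t\in\cS$ with $|\Bir(\cX_t)|=\infty$ are dense in $\Delta$.
\end{thm}

The simplest earlier proof that we know is due to Amerik, Soldatenkov and Verbitsky \cite[Corollary 1.2]{ASV26}, who assume $b_2\ge6$. In Picard rank at least three, both \cite{DORV26} and \cite{ASV26} invoke the finiteness theorem for reflective hyperbolic lattices \cite[Theorem 5.2.1]{Nik82}, followed by finiteness theorems for orbits of lattice embeddings. In Picard rank two, \cite{DORV26} uses the three hyperbolic planes present in the known examples, while \cite{ASV26} uses Meyer's theorem and a density theorem from homogeneous dynamics \cite{AV20}. The latter method also yields birational maps of positive entropy \cite{DOORV26}, a refinement that we do not discuss.

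Our proof of Theorem \ref{thm:main2} needs none of these tools. Its geometric input is Markman's description of the movable cone of a single manifold, and it has three elementary steps.
\begin{enumerate}
\item In Picard rank at least three, a polyhedral movable cone forces an explicit bound on the determinant of the Picard lattice, by the Cauchy--Schwarz inequality (Proposition \ref{prop:det}).
\item Special fibers with bounded determinant do not accumulate, because that determinant is, up to sign, the squared length of an integral vector in an exterior power of $H^2$ (Lemma \ref{lem:finite}).
\item One congruence modulo $p^2$ produces a dense set of special fibers at which Picard rank two is incompatible with a rational polyhedral movable cone (Lemmas \ref{lem:open} and \ref{lem:prime}).
\end{enumerate}
There is no case distinction on the very general Picard lattice. Step (2) also replaces the Hilbert schemes in the original proof of Theorem \ref{thm:main1}.

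Several ideas are borrowed. Step (1) is a linear-algebra form of Nikulin's method of examining the facet farthest from an interior point \cite{Nik81,Nik82}, on which his finiteness theorem is built; we prove in full what we use. The length in step (2) is the usual Hodge norm. The use of Rouch\'e's theorem, and of binary lattices representing neither zero nor small negative numbers, goes back to Oguiso \cite{Ogu03}. Discarding a closed locus to dispose of all higher Picard ranks is the strategy of \cite{ASV26}, where primes like ours also appear \cite[Section 2.2]{ASV26}. Finally, we prove Theorem \ref{thm:main1} one generator of $G^0$ at a time, as in \cite{Ogu03,DORV26}.

The three steps make no use of reflection groups, so they apply to the nef cone as well. This settles the question raised in \cite[Remark 1.3]{ASV26}.

\begin{thm}\label{thm:aut}
If $\varphi$ is nontrivial and its fibers have $b_2\ge5$, then the points $t\in\cS$ with $|\Aut(\cX_t)|=\infty$ are dense in $\Delta$.
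\end{thm}

\begin{ex}
Take a family of smooth cubic fourfolds over $\Delta$ with nonconstant period map. Their varieties of lines form a nontrivial family of projective hyper-K\"ahler fourfolds with $b_2=23$ \cite{BD85}. Hence, for a dense set of parameters, the variety of lines has infinitely many biregular automorphisms.
\end{ex}

\section{Preliminaries}

\subsection{Hyperbolic lattices and polyhedral cones}

We write $(x,y)$ for the integral bilinear form of a lattice $L$, put $x^2=(x,x)$, and let $\det L$ be the Gram determinant of a basis. Suppose that $L$ has signature $(1,\rho-1)$, and let $\Pos$ be a component of $\{x\in L_\R\mid x^2>0\}$. For nonzero $x\in\overline{\Pos}$ the hyperplane $x^\perp$ is negative semidefinite, and it is negative definite if $x\in\Pos$.

\begin{defin}
Let $C$ be a positive integer. A \emph{$C$-chamber} of $L$ is a cone with nonempty interior of the form
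\[
P=\{x\in\overline{\Pos}\mid (x,\delta)\ge0\text{ for all }\delta\in R\},
\]
where $R\subseteq L$ is a set, possibly empty, of vectors with $-C\le\delta^2<0$.
\end{defin}

As $x$ varies in a compact subset of $\Pos$, the spaces $x^\perp$ are uniformly negative definite, so together they contain only finitely many $\delta\in R$. Thus the hyperplanes $\delta^\perp$ are locally finite in $\Pos$, and every point of $\partial P\cap\Pos$ lies on one of them.

\begin{prop}\label{prop:det}
If $\rho\ge3$ and $L$ has a polyhedral $C$-chamber $P$, then
\[
|\det L|\le\rho!\,(4C)^\rho .
\]
\end{prop}

\begin{proof}
A facet of $P$ has dimension $\rho-1\ge2$. A point in its relative interior is therefore a sum of two nonproportional vectors of $\overline{\Pos}$, and so lies in $\Pos$. Hence the facet is $P\cap\delta^\perp$ for some $\delta\in R$. Choose one such vector $\delta_i$ for each facet, and put $e_i=\delta_i/\sqrt{-\delta_i^2}$. Fix $h$ in the interior of $P$, and number the finitely many facets so that
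\[
0<(e_i,h)\le(e_0,h)\quad\text{for all } i .
\]

The facet $P\cap e_0^\perp$ contains two distinct extremal rays of $P$, spanned by $y$ and $y'$, say. The normals of the facets through $y$ span $y^\perp$, and likewise for $y'$. Since $y^\perp+y'^\perp=L_\R$, we can complete $e_0$ to a basis $e_0,\dots,e_{\rho-1}$ of $L_\R$ using these normals. Each pair $e_0,e_i$ then lies in one of the negative semidefinite spaces $y^\perp$, $y'^\perp$, so $|(e_0,e_i)|\le1$ by Cauchy--Schwarz.

For $1\le i\le\rho-1$ set
\[
x_i=e_i-\lambda_ie_0\in h^\perp,\qquad \lambda_i=\frac{(e_i,h)}{(e_0,h)}\in(0,1].
\]
Then $|(e_0,x_i)|\le2$ and $|x_i^2|\le4$. Cauchy--Schwarz in $h^\perp$ gives $|(x_i,x_j)|\le4$. So the Gram determinant of $e_0,x_1,\dots,x_{\rho-1}$, which equals that of $e_0,\dots,e_{\rho-1}$, has absolute value at most $\rho!\,4^\rho$. That of $\delta_0,\dots,\delta_{\rho-1}$ therefore has absolute value at most $\rho!\,(4C)^\rho$, and it is a nonzero integer multiple of $\det L$.
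\end{proof}

\subsection{The movable cone and monodromy}

Let $X$ be a projective hyper-K\"ahler manifold. The Beauville--Bogomolov--Fujiki form has signature $(3,b_2-3)$ on $\Lambda=H^2(X,\Z)$, and signature $(1,\rho(X)-1)$ on the N\'eron--Severi lattice $N^1(X)$. Let $\Pos(X)\subseteq N^1(X)_\R$ be the positive cone containing the ample classes. An ample class pairs positively with every nonzero effective divisor. A prime divisor $E$ is \emph{exceptional} if $E^2<0$. For Theorem \ref{thm:main2} we need the following facts.

\begin{thm}[Markman]\label{thm:markman}
\leavevmode
\begin{enumerate}
\item The reflection in a prime exceptional divisor preserves $\Lambda$ \cite[Corollary 3.6]{Mar13}.
\item The interior of the movable cone consists of the $x\in\Pos(X)$ such that $(x,E)>0$ for all prime exceptional divisors $E$ \cite[Lemma 6.22]{Mar11}.
\item The action of $\Bir(X)$ on the convex hull of the rational points of $\overline{\Mov}(X)$ has a rational polyhedral fundamental domain \cite[Theorem 6.25]{Mar11}. In particular, $\overline{\Mov}(X)$ is rational polyhedral if $\Bir(X)$ is finite.
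\end{enumerate}
\end{thm}

Let $\delta$ be the primitive class on the ray of a prime exceptional divisor. By (1), the vector $2\delta/\delta^2$ belongs to the dual lattice $\Lambda^\vee$. Since $\det\Lambda$ annihilates $\Lambda^\vee/\Lambda$, the integer $\delta^2$ divides $2\det\Lambda$. Together with (2), this gives
\begin{equation}\label{eq:C}
-C\le\delta^2<0\quad\text{and}\quad\overline{\Mov}(X)\text{ is a $C$-chamber, for } C=2|\det\Lambda| .
\end{equation}

The next three facts are used only for Theorem \ref{thm:main1}. Here $\Mon^2(X)$ is the group of isometries of $\Lambda$ given by parallel transport along loops in families containing $X$, and $\Mon^2_{\Hdg}(X)$ is its subgroup of Hodge isometries.

\begin{thm}\label{thm:torelli}
\leavevmode
\begin{enumerate}
\item Let $h$ be an ample class. Then $\Mon^2_{\Bir}(X)$ is the set of $g\in\Mon^2_{\Hdg}(X)$ such that $g(h)$ is in the interior of the movable cone \cite[Corollary 5.7, Theorem 6.18 and Lemma 6.22]{Mar11}.
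\item The class of a prime exceptional divisor remains effective on the small deformations of $X$ on which it remains of type $(1,1)$ \cite[Proposition 5.2]{Mar13}.
\item The group $\Bir(X)$ is finitely generated \cite[Theorem 2]{BS12}.
\end{enumerate}
\end{thm}

\section{Birational automorphisms of very general fibers}

Let $\varphi\colon\cX\to\Delta$ be as in the introduction. We identify every $H^2(\cX_t,\Z)$ with one lattice $\Lambda$, and choose a generator $\sigma_t\in\Lambda_\CC$ of $H^{2,0}(\cX_t)$ depending holomorphically on $t$. Its real and imaginary parts span a positive definite plane $\Pi_t\subseteq\Lambda_\R$. Each $v\in\Lambda_\R$ defines a holomorphic function $f_v(t)=(v,\sigma_t)$. Put
\[
\Lambda_t=N^1(\cX_t)=\{v\in\Lambda\mid f_v(t)=0\},\qquad
\Lgen=\{v\in\Lambda\mid f_v\equiv0\}.
\]
These are primitive sublattices, and $\Lgen\subseteq\Lambda_t$ with equality outside a countable set. Thus $\cG=\{t\mid\Lambda_t=\Lgen\}$.

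We fix a class $\ell\in\Lgen$ with $d=\ell^2>0$. If $\varphi$ is polarized we take the polarization, and otherwise any ample class on one fiber over $\cG$. Both main theorems rest on the following lemma.

\begin{lem}\label{lem:finite}
For $B>0$, let $\cZ_B\subseteq\cS$ be the set of $t$ such that $\Lambda_t$ has a sublattice $L$ with
\[
\ell\in L,\qquad L\not\subseteq\Lgen,\qquad|\det L|\le B .
\]
Then $\cZ_B\cap K$ is finite for every compact set $K\subseteq\Delta$.
\end{lem}

\begin{proof}
The space $W_t=\Pi_t\oplus\R\ell$ is positive definite of dimension three, so $W_t^\perp$ is negative definite. Reversing the sign of the form on $W_t^\perp$ gives a Euclidean norm $\|\cdot\|_t$ on $\Lambda_\R$, and hence on its exterior powers. These norms vary continuously with $t$, so they are uniformly equivalent for $t\in K$.

Let $t\in\cZ_B\cap K$, and let $v_1,\dots,v_r$ be a basis of a corresponding lattice $L$. Since $L_\R=\R\ell\oplus(L_\R\cap W_t^\perp)$, the reversal changes the Gram determinant of $L$ at most by a sign. Thus
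\[
\|v_1\wedge\dots\wedge v_r\|_t^2=|\det L|\le B .
\]
This leaves finitely many possibilities for the integral vector $v_1\wedge\dots\wedge v_r$, and hence for the subspace $L_\Q$. In each of these subspaces choose a vector $v\in\Lambda\smallsetminus\Lgen$. Then $t$ is a zero of one of finitely many nonzero holomorphic functions $f_v$, and each of them has finitely many zeros in $K$.
\end{proof}

For the rest of this section $\varphi$ is polarized. The groups $\Mon^2(\cX_t)$ all coincide in $\mathrm O(\Lambda)$. Let $\Gamma$ be the subgroup acting trivially on $M=\Lgen^\perp$. It preserves $\Lgen=M^\perp$ and fixes every $\sigma_t$, so it lies in every $\Mon^2_{\Hdg}(\cX_t)$. Set
\[
\Gamma_t=\Gamma\cap\Mon^2_{\Bir}(\cX_t).
\]

\begin{lem}\label{lem:oneelement}
Let $s\in\Delta$ and $g\in\Gamma_s$. There is $B>0$ such that $g\in\Gamma_t$ for all $t\notin\cZ_B$.
\end{lem}

\begin{proof}
Put $\ell'=g(\ell)\in\Lgen$ and $m=(\ell,\ell')$. As $\ell'\in\Pos(\cX_s)$, we have $m>0$, and so $\ell'\in\Pos(\cX_t)$ for all $t$. Suppose that $g\notin\Gamma_t$. Theorems \ref{thm:torelli}(1) and \ref{thm:markman}(2) give a prime exceptional divisor $E$ on $\cX_t$ with $(\ell',E)\le0$.

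We claim that $[E]\notin\Lgen$. Otherwise $[E]$ is the class of a line bundle on $\cX$, by the exponential sequence and because $\Delta$ is Stein. The set of points over which this bundle has a nonzero section on the fiber is analytic by semicontinuity. It contains a neighborhood of $t$ by Theorem \ref{thm:torelli}(2), so it is all of $\Delta$. Thus $[E]$ is effective on $\cX_s$. So is $g^{-1}[E]$, since $g$ is induced by a birational self-map of $\cX_s$. Then $(\ell',E)=(\ell,g^{-1}[E])>0$, a contradiction.

Let $\delta\notin\Lgen$ be the primitive class on the ray of $E$. Put $\alpha=(\ell,\delta)>0$, $\beta=(\ell',\delta)\le0$ and $c=-\delta^2$, so that $0<c\le C$ by \eqref{eq:C}. The vectors $\ell,\ell',\delta\in\Lambda_t$ are linearly dependent or span a space of signature $(1,2)$. In both cases their Gram determinant is nonnegative:
\[
c(m^2-d^2)+2m\alpha\beta-d(\alpha^2+\beta^2)\ge0 .
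\]
Hence $\alpha^2\le Cm^2$, and $|\det(\Z\ell+\Z\delta)|=dc+\alpha^2\le C(d+m^2)$. So $t\in\cZ_B$ for $B=C(d+m^2)$, which does not depend on $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Since $\cZ_B\subseteq\cS$, Lemma \ref{lem:oneelement} gives $\Gamma_s\subseteq\Gamma_t$ for all $s,t\in\cG$. So $G^0=\Gamma_s$ does not depend on $s\in\cG$.

For $s\in\cG$, the group $\Mon^2_{\Bir}(\cX_s)$ acts on $M=\Lambda_s^\perp$ with kernel $G^0$. It preserves the positive definite plane $\Pi_s$ and its negative definite complement in $M_\R$, so its image in $\GL(M)$ is finite. By Minkowski's lemma, a finite subgroup of $\GL(M)$ injects into $\GL(M/3M)$. Hence $G^0$ has index at most $3^{b_2^2}$.

By Theorem \ref{thm:torelli}(3), it follows that $G^0$ is finitely generated. Apply Lemma \ref{lem:oneelement} to a finite set of generators, let $B$ be at least as large as the resulting constants, and take $\cF=\cZ_B$.
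\end{proof}

\section{Birational automorphisms of special fibers}

Now $\varphi$ is nontrivial, but not necessarily polarized. By the local Torelli theorem, the period map $t\mapsto[\sigma_t]$ is nonconstant. From the previous section we use only the notation and Lemma \ref{lem:finite}. Let $T=\ell^\perp\subseteq\Lambda$, a nondegenerate lattice. The first lemma is Oguiso's argument for the density of $\cS$.

\begin{lem}\label{lem:open}
We have $\rank T\ge3$. Moreover, for every nonempty open set $U\subseteq\Delta$ there is a nonempty open cone $\Omega\subseteq T_\R$ such that, for all $v\in\Omega$, the function $f_v$ has a zero in $U$ and is not identically zero.
\end{lem}

\begin{proof}
Fix $s\in U$. The complexification of $\Pi_s$ has only two isotropic lines and the period map is nonconstant, so some plane $\Pi_t\subseteq T_\R$ differs from $\Pi_s$. Hence $\rank T\ge3$, and some $a\in T_\R$ is orthogonal to $\Pi_s$ but not to $\Pi_t$. Thus $f_a(s)=0$ and $f_a\not\equiv0$. Choose a closed disk in $U$ centered at $s$ on whose boundary $f_a$ does not vanish. For $v$ near $a$ we have $|f_v-f_a|<|f_a|$ on this boundary. Then $f_v\not\equiv0$, and $f_v$ has a zero in the disk by Rouch\'e's theorem. Let $\Omega$ consist of the positive multiples of these $v$.
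\end{proof}

\begin{lem}\label{lem:prime}
Let $C$ be a positive integer. Every nonempty open cone $\Omega\subseteq T_\R$ contains a nonzero $v\in T$ such that no nonzero vector of $\Q\ell\oplus\Q v$ has square in $\{0,-1,\dots,-C\}$.
\end{lem}

\begin{proof}
By Dirichlet's theorem there is a prime $p\equiv-1\pmod{8d\cdot C!}$ not dividing $\det T$. By quadratic reciprocity, every prime factor of $d\cdot C!$ is a nonzero square modulo $p$, whereas $-1$ is not a square. So
\begin{equation}\label{eq:nonresidue}
dx^2\equiv-k\pmod p\quad\text{has no solution for }1\le k\le C .
\end{equation}

The form on $T/pT$ is nondegenerate of rank at least three, hence isotropic. So there are $u,w\in T$ with $p\mid u^2$ and $p\nmid(u,w)$. After replacing $u$ by $u+pw$ if necessary, $p$ divides $u^2$ exactly once. The cone $\Omega$ contains arbitrarily large balls, so it contains a vector $v\in u+p^2T$. Then $p$ divides $v^2$ exactly once as well.

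Let $x,y\in\Q$ be not both zero, and consider
\[
(x\ell+yv)^2=dx^2+v^2y^2 .
\]
The first term has even $p$-adic valuation unless it vanishes, and the second has odd valuation unless it vanishes. So the sum is nonzero, and its valuation is the smaller of the two. If the sum were $-k$ with $1\le k\le C$, then $x$ would be a $p$-adic unit and the second term would have positive valuation. This contradicts \eqref{eq:nonresidue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By \eqref{eq:C}, each cone $P_t=\overline{\Mov}(\cX_t)$ is a $C$-chamber of $\Lambda_t$, with $C$ independent of $t$. Put $B=b_2!\,(4C)^{b_2}$, and let $U\subseteq\Delta$ be a nonempty open set. By Lemma \ref{lem:finite} we may shrink $U$ so that it misses $\cZ_B$.

Take $\Omega$ as in Lemma \ref{lem:open}, then $v\in\Omega$ as in Lemma \ref{lem:prime}, and let $t\in U$ be a zero of $f_v$. We have $v\in\Lambda_t\smallsetminus\Lgen$, so $t\in\cS$ and $\rank\Lambda_t\ge2$.

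If $\rank\Lambda_t\ge3$, then $P_t$ is not polyhedral by Proposition \ref{prop:det}, because $t\notin\cZ_B$ forces $|\det\Lambda_t|>B$.

If $\rank\Lambda_t=2$, then $\Lambda_t\subseteq\Q\ell\oplus\Q v$. This lattice has no vector with $-C\le\delta^2<0$, so $P_t=\overline{\Pos}(\cX_t)$. It has no nonzero isotropic vector either, so the two boundary rays of $P_t$ are irrational.

In neither case is $P_t$ rational polyhedral. By Theorem \ref{thm:markman}(3), the group $\Bir(\cX_t)$ is infinite.
\end{proof}

To pass to biregular automorphisms, we replace Markman's results on the movable cone by their deeper analogues for the nef cone. These have not been used above.

\begin{proof}[Proof of Theorem \ref{thm:aut}]
Let $X$ be a projective hyper-K\"ahler manifold with $b_2\ge5$. Its ample cone is a connected component of the complement in $\Pos(X)$ of the hyperplanes orthogonal to the MBM classes of type $(1,1)$ \cite[Theorem 6.2]{AV15}. The primitive integral MBM classes satisfy $-C\le\delta^2<0$ for a constant $C$ depending only on the deformation type \cite[Theorem 3.17]{AV20}. So $\Nef(X)$ is a $C$-chamber. Furthermore, $\Aut(X)$ acts on the convex hull of the rational points of $\Nef(X)$ with a rational polyhedral fundamental domain (\cite[Theorem 5.6]{AV17}, \cite{MY15}; see \cite[Proposition 2.4]{KY18} for $b_2=5$). Thus $\Nef(X)$ is rational polyhedral if $\Aut(X)$ is finite.

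These are the only two properties of $P_t$ used in the proof of Theorem \ref{thm:main2}. That proof therefore applies with $P_t=\Nef(\cX_t)$, this value of $C$, and $\Aut$ in place of $\Bir$.
\end{proof}

\end{document}
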